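# Quench dynamics of the non-integrable Bose gas in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time wave function of $N$ bosons released onto a line and interacting through a repulsive pair potential of finite range. The result holds for any $N$ and any interaction strength, and does not use integrability. It is uniform in all coordinates, including the regions where several particles collide. The expansion is governed by the impenetrable gas: local $k$-body correlations decay as $t^{-k^2}$, their profile is set by the $k$-body zero-energy scattering state, and the noise correlation develops a complete fermionic dip. For these potentials this proves the repulsive half of the "basin of attraction" conjecture of Iyer and Andrei.

Cold atoms released into a waveguide give a direct view of interacting matter far from equilibrium. Impenetrable bosons that expand in this way acquire a fermionic momentum distribution [1], an effect that has been observed [2]. The theory of this dynamical fermionization rests largely on exact solutions. Real interactions have a finite range, so that three-body collisions redistribute the momenta, and one must ask which predictions survive.

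We consider the quench in which a localized state $\psi_0$ is released at $t=0$ and evolves as $\psi(t)=e^{-itH}\psi_0$. For the Lieb–Liniger gas, Jukić *et al.* [3] found that the wave function acquires the nodes of the impenetrable gas and that the interaction energy decays as $t^{-3}$. Iyer and Andrei [4] obtained the asymptotics and the noise correlations from a contour representation. They conjectured that infinite coupling is a dynamical fixed point, which also attracts Hamiltonians with a short-range potential in place of the delta function. Decay exponents quadratic in $N$ are known for the impenetrable and Calogero–Sutherland gases [5].

Without integrability, there are three-body threshold laws [6] and a proof of fermionization for the dilute ground-state energy [7]. Scattering theory gives asymptotic completeness [8], but convergence in norm does not resolve the rare events in which particles meet. The finer propagation estimates [9] exclude thresholds, and the threshold expansions of [10] concern two bodies or two clusters. The difficulty is that $k$ particles which meet at a late time sit at the $k$-body threshold.

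In this paper we control all these thresholds together. To our knowledge, for $N\ge3$ and a non-integrable potential, neither the resulting formula nor its exponents have been proved before. We borrow the use of commutator estimates at each energy scale from [11], and the use of a positive harmonic function as a weight from work on diffusions in cones [12]. The new step is an induction on $N$ that is uniform in the scale.

The Hamiltonian is

$$H=-\Delta+V,\qquad V=\sum_{i<j}v(x_{ij}),\qquad v=2c\,\delta+w,\tag{1}$$

where $x_{ij}=x_i-x_j$ and $w\ge0$ is smooth, even and supported in $[-R,R]$. We assume one of the following:

- (i) $c=0$ and $w(0)>0$;
- (ii) $c>0$ and $w$ is nonincreasing on $[0,\infty)$. The choice $w=0$ is the Lieb–Liniger model.

A symmetric state is *admissible* if $\langle x\rangle^\sigma H^m\psi_0\in L^2$ for all $\sigma$ and $m$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. In case (i) these are the symmetric Schwartz functions. In case (ii) admissibility includes cusp conditions at contact. Put

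$$D(x)=\prod_{i<j}|x_{ij}|,\qquad \alpha=\frac{N(N-1)}2,\qquad M_N=\prod_{k=1}^Nk!\,.$$

**Theorem.** *The equation $Hh=0$ has a unique symmetric, translation-invariant solution $h=h_N$ such that $h\asymp\prod_{i<j}(1+|x_{ij}|)$ and $h/D\to1$ as $\min|x_{ij}|\to\infty$. For admissible $\psi_0$, define $U$ by*

$$\psi(x,t)=\frac{e^{i|x|^2/4t}}{M_N(4\pi it)^{N/2}(2it)^{\alpha}}\;h(x)\,U(x,t).\tag{2}$$

*There is a continuous symmetric function $F$ on $\mathbb R^N$ such that, for every $m$ and $t\ge1$,*

$$|U(x,t)|\le C_m\langle x/t\rangle^{-m},\qquad \lim_{t\to\infty}\,\sup_{x\in\mathbb R^N}|U(x,t)-F(x/2t)|=0.\tag{3}$$

*On the diagonal,*

$$F(u,\dots,u)=\int e^{-iu\sum_j y_j}\,h(y)\,\psi_0(y)\,dy.\tag{4}$$

The total power of $t$ in (2) is $-N^2/2$. We first prove the theorem, and then apply it to the density and noise correlations.

We remove the center of mass. Until the last step of the proof, $H$ acts on $L^2(X)$, where $X=\{\sum x_i=0\}$ has dimension $d=N-1$.

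For a partition $a$ of the particles into clusters $C$, let $X_a\subset X$ be the subspace on which every cluster is collapsed to a point, and let $X^a$ be its orthogonal complement. Write $x=x_a+x^a$, with $x^C$ the internal coordinates of $C$. Dropping the intercluster potentials gives $H_a=H^a+p_a^2$, with $H^a=\sum_CH^C$ and $p_a=-i\nabla_{x_a}$. Put $h_a=\prod_Ch_{|C|}$, with $h_1=1$. The permutations that preserve each cluster form a group $S_a$.

**Lemma 1.** *The function $h$ exists and is unique. As the smallest intercluster distance tends to infinity,*

$$h(x)\Big/\Big(h_a(x)\prod_{\text{intercluster}}|x_{ij}|\Big)\to1.\tag{5}$$

*Proof.* On the sector $\mathcal C=\{x\in X:x_1\le\dots\le x_N\}$ put

$$P_L=\prod_{i<j}\big(x_j-x_i+(j-i)L\big),$$

and extend it symmetrically. As a translate of the Vandermonde determinant, it is harmonic inside $\mathcal C$. Let $P_-$ equal $P_{-R}$ where all gaps exceed $R$, and zero elsewhere. Then $P_-$ is subharmonic and $VP_-=0$.

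For $L\ge1$ we have $|\nabla\log P_L|\le C/L$, so $\Delta P_L\le(C/L)P_L\sum\delta(x_{ij})$. In case (ii) take $P_+=P_L$. In case (i) take $P_+=P_L*\varrho$, with a radial mollifier so narrow that $\Delta P_+$ vanishes unless some $w(x_{ij})\ge w(0)/2$. In both cases $\Delta P_+\le(C'/L)VP_+$, so $HP_+\ge0$ for large $L$. Also $P_-\le P_+$ (in case (i), use $P_-\le P_-*\varrho$), and both are asymptotic to $D$.

Hence $e^{-tH}P_-$ increases to an invariant function $h$ with $P_-\le h\le P_+$. By the Feynman–Kac formula and Jensen's inequality, $e^{-H}(x,y)$ is bounded below when $|x-y|$ is bounded. Therefore $h\ge e^{-H}P_-\ge C^{-1}\prod(1+|x_{ij}|)$.

On symmetric functions, conjugation by $h$ turns $H$ into the Neumann form $\int_{\mathcal C}|\nabla u|^2d\mu$, with $d\mu=h^2dx$. The weight is comparable to the log-concave function $P_1^2$, and

$$\mu(B(x,r))\asymp r^d\prod_{i<j}(1+|x_{ij}|+r)^2.$$

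So $\mu$ is doubling. On a convex set with a log-concave weight, the Poincaré constant is at most $\mathrm{diam}^2/\pi^2$ [13]. Thus $\mu$ satisfies the Poincaré inequality on all balls of $\mathcal C$, with constant $O(r^2)$.

For a strongly local regular Dirichlet form, these two properties imply the parabolic Harnack inequality, Gaussian bounds and Hölder continuity at all scales [14]. With $n=N^2-1$ and some $\gamma>0$, the heat kernel $\tilde p_t$ of the form therefore obeys

$$\begin{gathered}\tilde p_t(x,y)\le\frac{Ce^{-|x-y|^2/Ct}}{\sqrt{\mu(B(x,\sqrt t))\,\mu(B(y,\sqrt t))}}\le Ct^{-n/2},\\ |\tilde p_t(x,y)-\tilde p_t(x',y)|\le Ct^{-n/2}\big(|x-x'|/\sqrt t\big)^{\gamma}.\end{gathered}\tag{6}$$

Moreover, a positive harmonic function on $B(x,r)$ varies by a factor $1+O(\epsilon^\gamma)$ on $B(x,\epsilon r)$. Letting $r\to\infty$ proves uniqueness.

The same argument applies to $H_a$, with the weight $h_a^2$ on a product of sectors. If the smallest intercluster distance $r$ at $x$ is large, $h/h_a$ is harmonic for this weight on $B(x,r/4)$. Move $x$ by $\epsilon r$ to a point $x'$ at which all gaps exceed $\epsilon r/C$. The ratio in (5) changes by a factor $1+O(\epsilon^\gamma)$, and at $x'$ it tends to 1 as $r\to\infty$. Now let $\epsilon\to0$. ∎

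To follow the flow to large scales, we introduce

$$H_\lambda=-\Delta+\lambda^2V(\lambda\,\cdot),\qquad h_\lambda=\lambda^{-\alpha}h(\lambda\,\cdot)\asymp\prod_{i<j}(|x_{ij}|+1/\lambda).$$

Let $H_\infty$ be the Laplacian with Dirichlet conditions on the collision planes, and let $h_\infty=D$. The cluster operators are scaled in the same way. For a Schwartz function $G$, define the symmetrized, normalized kernel

$$k^G_\lambda(x,y)=\frac1{N!}\sum_{\pi\in S_N}\frac{G(H_\lambda)(x,\pi y)}{h_\lambda(x)h_\lambda(y)},\tag{7}$$

extended by continuity when $\lambda=\infty$. From now on $H_a$ and $h_a$ carry the current value of $\lambda$. The one-cluster partition gives $H_\lambda$ itself.

**Lemma 2.** *The following hold for all $\sigma,m$, uniformly in $\lambda\in(0,\infty]$ and $z\in X$.*

*(a) The operator $\langle x-z\rangle^\sigma G(H_a)\langle x-z\rangle^{-\sigma}$ is bounded, and $\|\langle\cdot-x\rangle^\sigma G(H_a)(x,\cdot)\|\le Ch_a(x)$.*

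*(b) Suppose $H_a$ and $H_b$ have the same potential within distance $r\ge1$ of an open set $\Omega$. Then $\|1_\Omega[G(H_a)-G(H_b)]\|\le Cr^{-m}$. For $x\in\Omega$, the rows of the two kernels differ in $L^2$ by at most $C(h_a+h_b)(x)\,r^{-m}$.*

*(c) We have $|k_\lambda^G(x,y)|\le C\langle\operatorname{dist}(x,S_Ny)\rangle^{-m}$. As $\lambda\to\infty$, $k^G_\lambda\to k^G_\infty$ locally uniformly, and $G(H_a)$ converges strongly to its Dirichlet counterpart.*

*Proof.* Positivity, (6) and scaling give $e^{-tH_\lambda}(x,x)\le Ct^{-n/2}h_\lambda(x)^2$. Hence, for a large integer $\ell$, the row $(1+H_a)^{-\ell}(x,\cdot)$ has norm at most $Ch_a(x)$.

Following [15], write $G(H_a)=\int\gamma(s)\cos(s\sqrt{H_a})\,ds$, where $\gamma$ is the Fourier transform of $k\mapsto G(k^2)$. Split $\gamma$ smoothly into parts supported in $|s|\le r$ and $|s|\ge r/2$. Waves have speed one, so the first part has range $r$ and sees only the potential within that range. The second part is a function of $H_a$ bounded by $Cr^{-m}(1+H_a)^{-2\ell}$. This proves (a), (b) and the bound in (c).

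In the Feynman–Kac formula for $H_\lambda$, a pair contributes the exponent $\lambda\int v(y)\,\mathcal L_t(y/\lambda)\,dy$, where $\mathcal L_t$ is the local time of its relative coordinate. Almost surely, this tends to infinity if the pair has met and to zero otherwise. Strong convergence follows.

By (6), the normalized rows of $(1+H_\lambda)^{-\ell}$ are Hölder continuous in $x$ with values in $L^2$, uniformly in $\lambda$. Factoring this operator out of both sides of $G(H_\lambda)$ shows that the $k_\lambda^G$ are equicontinuous. Since $h_\lambda\to D$ locally uniformly, strong convergence identifies their limit. ∎

The constants depend on finitely many Schwartz seminorms of $G$. For compactly supported $G$ and $t\ge1$, the same wave representation gives

$$\|\langle x\rangle^\sigma e^{\pm itH_a}G(H_a)\langle x\rangle^{-\sigma}\|\le Ct^{\sigma+1}.\tag{8}$$

We next need a sharp Mourre estimate that does not deteriorate with the scale. Let $A=(x\cdot p+p\cdot x)/2$. For a partition $b$ it splits as $A=A^b+A_b$, acting on $X^b$ and $X_b$.

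**Lemma 3.** *(a) For $G\in C_c^\infty$ and all $j$, the operators $\operatorname{ad}_A^jG(H_\lambda)$ and $A^jG(H_\lambda)\langle x\rangle^{-j}$ are bounded uniformly in $\lambda\in(0,\infty)$. The same holds for $A^b$ and $H^b$.*

*(b) For each $\kappa>0$ there is $\eta\in(0,\kappa/4]$ such that, with $I=[1-\eta,1+\eta]$ and for all $\lambda\in(0,\infty)$,*

$$1_I(H_\lambda)\,i[H_\lambda,A]\,1_I(H_\lambda)\ge(2-\kappa)1_I(H_\lambda).\tag{9}$$

*Proof.* Let $\nu=\sum_{i<j}(\delta+1_{[-R,R]})(x_{ij})$. Since $v\ne0$, the one-dimensional inequality

$$\sup_{[-R,R]}|u|^2\le C\int\big(|u'|^2+v|u|^2\big)$$

gives $\nu\le CH$ as forms. The repeated commutators of $H$ with $A$ are, up to phases, $B_j=-2^j\Delta+(-x\cdot\nabla)^jV$. They are thus form-bounded by $H$, with constants unchanged by scaling.

Dilations preserve the form domain. So $\operatorname{ad}_A^j$ of a resolvent is a finite sum of products of resolvents and $B_i$'s, and the Helffer–Sjöstrand formula bounds $\operatorname{ad}^j_AG(H_\lambda)$.

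Put $\mathcal R=(1+H_\lambda)^{-1}$. Conjugating by $\langle\epsilon x\rangle^\sigma$, with $\epsilon$ small, changes the forms of $1+H_\lambda$ and $B_i$ by relatively small terms. Hence $\operatorname{ad}^i_A\mathcal R$ and $\nabla\operatorname{ad}^i_A\mathcal R$ are bounded on every polynomially weighted $L^2$ space. Commuting $A^j$ through $\mathcal R$ gives

$$\|\langle x\rangle^\sigma A^{j+1}\mathcal Ru\|\le C\sum_{i\le j}\|\langle x\rangle^{\sigma+1}A^iu\|.$$

Write $G(H_\lambda)=\mathcal R^jG_j(H_\lambda)$, iterate, and use Lemma 2(a). This proves (a).

For (b), note that $i[H,A]=2H-W$, where $W=2V+x\cdot\nabla V$ satisfies $|W|\le C\nu$. By scaling, it suffices to make $E^{-1}\int|u|^2d\nu$ arbitrarily small, uniformly in $E>0$, for unit vectors $u$ with energy in $EI$.

Let $Q$ be the indicator of $\min|x_{ij}|\le R+1$. The trace inequality gives

$$\int|u|^2d\nu\le C\|Qu\|\,(\|u\|+\|\nabla u\|).$$

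This is $O(\sqrt E)$ at large $E$, which is enough there.

At small $E$ we use (6). For $x\in\operatorname{supp}\nu$ and $t\ge1$, it bounds $e^{-tH}(x,y)$ by $Ct^{-1/2}$ times a sum of normalized Gaussians of width $\sqrt t$. Each Gaussian has $\nu$-mass $O(t^{-1/2})$. Schur's test gives $\|e^{-tH}\|^2_{L^2\to L^2(\nu)}\le Ct^{-3/2}$. Taking $t=1/E$, we find $\int|u|^2d\nu\le CE^{3/2}$.

For intermediate $E$ it suffices to prove, for any $\epsilon$ and $E_1$,

$$\|Qu\|\le\epsilon\|u\|+C\|(H-E)u\|\qquad(E\le E_1).\tag{10}$$

We use an induction on $N$, patterned on the usual proof of the Mourre estimate [16].

First, $H$ has no eigenvalues. Nonpositive ones are excluded by $H\ge-\Delta$. In case (i), positive ones are excluded by the Froese–Herbst theorem [17], which applies to smooth, compactly supported pair potentials. In case (ii), they are excluded by the virial theorem, because $i[H,A]\ge-2\Delta$.

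If (10) failed, there would be an $E$ and unit vectors $u_j$ with $(H-E)u_j\to0$ and $\|Qu_j\|>\epsilon$. These are bounded in $H^1$ and tend weakly to zero, so they tend to zero locally in $L^2$.

Choose a partition of unity $J_a(x/r)$ on $|x|\ge r$, indexed by two-cluster partitions, with intercluster distances at least $r/C$ on the supports. For large $r$,

$$\|(H_a-E)J_au_j\|\le C/r+o(1),$$

and only pairs within a cluster contribute to $QJ_a$. For each cluster $C$, the operator $H_a-H^C$ is nonnegative and acts on another tensor factor. The induction hypothesis, with any $\epsilon'$, therefore applies in its spectral representation. It gives $\limsup\|Qu_j\|\le C(\epsilon'+C_{\epsilon'}/r)$. This is a contradiction for small $\epsilon'$ and large $r$. ∎

We now study a single energy window. Fix a small $\kappa$, to be specified below, and put $\varepsilon=4\sqrt\kappa$. Take real $f\in C_c^\infty(1-\eta,1+\eta)$ and $f_1\in C_c^\infty(1-\kappa,1+\kappa)$, with $f_1=1$ on $\operatorname{supp}f$. Through Lemma 5 we suppress $\lambda<\infty$ and write

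$$\psi(t)=e^{-itH}f(H)g,$$

with $g$ symmetric and rapidly decaying in $L^2$.

The sign $\lesssim$ allows a constant, a power of $1+1/\lambda$ and, where $\psi$ enters, a factor $\|\langle x\rangle^\sigma g\|$. A quantity is *negligible* if it is $\lesssim t^{-m}$ for every $m$. Times below $t_0=C(1+1/\lambda)^2$ are then harmless, and we assume $t\ge t_0$.

The following two norms are negligible:

$$\big\|1\big(|x|>2(1+2\kappa)t\big)\langle x\rangle^\sigma\psi(t)\big\|,\qquad\big\|1\big(A<2(1-\kappa)t\big)\psi(t)\big\|.\tag{11}$$

The first bound follows from the wave representation, since the Fourier transform of $f(k^2)e^{-itk^2}$ is $O(|s|^{-m})$ for $|s|\ge2(1+\kappa)t$.

For the second we use Theorem 1.1 of Hunziker, Sigal and Soffer [18]. It assumes that all $\operatorname{ad}_A^jG(H)$, $G\in C_c^\infty$, are bounded, and that the Mourre inequality holds with constant $\vartheta_0$ on an open interval containing $\operatorname{supp}f$. For $0<\vartheta<\vartheta_0$ it gives, uniformly in $A_0\in\mathbb R$,

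$$\|1(A<A_0+\vartheta t)\,e^{-itH}f(H)\,1(A>A_0)\|\le C_mt^{-m}.$$

The constant is uniform in $\lambda$, because by Lemma 3 the theorem applies to the direct sum of any sequence of the $H_\lambda$. Take $A_0=-\kappa t/2$ and $\vartheta=2-3\kappa/2$. The part of $f_1(H)g$ with $A\le A_0$ is negligible by Lemma 3(a), which proves the second bound.

These bounds force the momenta at a point $z$ to be close to $z/2t$. Let $b$ be the partition obtained by linking particles with $|z_{ij}|\le\sqrt t$. Then $|z^b|\le C\sqrt t$, and $H=H_b$ within distance $\sqrt t/4$ of $z$. Put

$$\xi=z_b/2t,\qquad\beta=\big(H^b+|p_b-\xi|^2\big)^{1/2}.$$

**Lemma 4.** *If $u=1(\beta\ge\varepsilon)u$ and $\|\langle x-z\rangle^mu\|\lesssim1$ for all $m$, then $\langle u,\psi(t)\rangle$ is negligible, uniformly in $z$.*

*Proof.* By (11) we may assume $|z|\le2(1+3\kappa)t$. Since $\psi=f_1(H)\psi$, Lemma 2(b) lets us replace $u$ by $u'=f_1(H_b)u$. On the joint spectral support of $u'$,

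$$2\xi\cdot p_b=|\xi|^2+H_b-\beta^2\le(1+3\kappa)^2+1+\kappa-16\kappa\le2-8\kappa.$$

The vector $u'$ has $H^b\le2$, so Lemma 3(a) gives $\|(A^b)^mu'\|\lesssim t^{m/2}$. Its part with $A^b>\kappa t$ is therefore negligible.

If $X_b\neq\{0\}$, the Fourier transform of $u'$ in $x_b$ is $e^{-iz_b\cdot p}\Phi(p)$. Here $\Phi$ takes values in $L^2(X^b)$, has all derivatives $\lesssim1$, and is supported where $|p|\le2$ and $z_b\cdot p\le2(1-4\kappa)t$. The component of $u'$ at $A_b=\tau$, in the direction $\omega$, is the Mellin transform

$$\int e^{i(\tau s-e^sz_b\cdot\omega)}\,e^{s\dim X_b/2}\,\Phi(e^s\omega)\,ds.$$

For $\tau\ge2(1-3\kappa)t$, the first derivative of the phase is at least $\kappa\tau$ and the higher ones are $O(t)$. Integration by parts makes the transform $\lesssim\tau^{-m}$.

Thus, up to a negligible vector, $u'$ has $A\le(2-5\kappa)t$. The claim follows from (11). ∎

Let $Q_z$ be the unit cube at $z$, and suppose $\big||z|/2t-1\big|\ge2\varepsilon$. Since $\beta\ge\big|\sqrt{H_b}-|\xi|\big|$, Lemma 4 applies to every vector $f_1(H_b)1_{Q_z}u$ with $\|u\|=1$. So $\|1_{Q_z}\psi\|$ is negligible. Combining this with (11), $\psi=f_1(H)\psi$ and Lemma 2(a), we obtain

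$$|\psi(x,t)|\lesssim h(x)\,(t+|x|)^{-m}\qquad\text{if }\ \big||x|/2t-1\big|\ge3\varepsilon.\tag{12}$$

In the remaining shell the gas splits into smaller systems. For a unit vector $\zeta\in X$, let $a$ be the partition according to equal coordinates of $\zeta$. It has at least two clusters. Choose $\delta=\delta_\zeta>0$ so that all intercluster distances exceed $\delta$ on $B(\zeta,20\delta)$.

Cover the unit sphere by finitely many balls $B(\zeta,\delta_\zeta/2)$, and fix $\kappa$ so that $\varepsilon\le\min\delta_\zeta/6$. The balls $B(\zeta,\delta_\zeta)$ then cover the closed shell $\big||\xi|-1\big|\le3\varepsilon$.

**Lemma 5.** *For each of these $\zeta$ there is an $S_a$-symmetric vector $g_a=1_{[0,2]}(H_a)g_a$ such that $\|\langle x\rangle^\sigma g_a\|\lesssim1$ for all $\sigma$, and*

$$|\psi(x,t)-(e^{-itH_a}g_a)(x)|\lesssim h(x)\,t^{-m}\qquad\text{for }\ |x/2t-\zeta|\le\delta.\tag{13}$$

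*If $\lambda\to\infty$ and $g$ converges in all weighted norms, then so does $g_a$, and (13) holds for the limits.*

*Proof.* The operator

$$B=H^a+|p_a-\zeta|^2=e^{i\zeta\cdot x}H_ae^{-i\zeta\cdot x}$$

commutes with $H_a$, and Lemma 2(a,b) applies to it. Let $\theta\in C_c^\infty$ be real, equal to 1 on $[0,9\delta^2]$ and to 0 on $[16\delta^2,\infty)$.

Let $\chi$ and $\tilde\chi$ be smooth functions of $r=|x/2t-\zeta|$. We take $\chi=1$ for $r\le6\delta$ and $\chi=0$ for $r\ge7\delta$. We take $\tilde\chi=1$ for $r\le9\delta$ and $\tilde\chi=0$ for $r\ge10\delta$. Put

$$\varphi=\theta(B)\tilde\chi\psi,\qquad\Psi=\chi\varphi.$$

We claim that $\varphi$ is negligible in $L^2$ on $5\delta\le r\le8\delta$, and that $\varphi-\psi$ is negligible on $r\le2\delta$.

Test against a vector supported in a cube $Q_z$ in either region. The partition $b$ at $z$ refines $a$. By Lemma 2 we may replace $\tilde\chi$ by 1 and $B$ by $B_b=H^b+|p_b-\zeta|^2$. The triangle inequality gives $\beta\ge\big|\sqrt{B_b}-|\xi-\zeta|\big|$. Thus $\beta\ge\delta-O(t^{-1/2})\ge\varepsilon$ on the range of $\theta(B_b)$ in the first region, and on the range of $1-\theta(B_b)$ in the second. Lemma 4, summed over $O(t^d)$ cubes, proves the claim.

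Since $H=H_a$ near $\operatorname{supp}\tilde\chi$,

$$(i\partial_t-H_a)\Psi=\chi\,\theta(B)\,[i\partial_t+\Delta,\tilde\chi]\psi+[i\partial_t+\Delta,\chi]\varphi.$$

The first term is negligible, because $\chi$ and $\nabla\tilde\chi$ have supports at distance at least $4\delta t$. The second involves $\varphi$ and $\nabla\varphi$ on $6\delta\le r\le7\delta$. For a cutoff $\omega$ supported in the first region, positivity of the potential gives

$$\|\omega\nabla\varphi\|^2\le C\big(\|\omega^2\varphi\|\,\|H_a\varphi\|+\|\varphi\nabla\omega\|^2\big).$$

As $\|H_a\varphi\|\lesssim1$, the second term is negligible too.

Both terms are supported in $|x|\le Ct$. By Duhamel's formula and (8), the limit

$$g_a=\lim_{t\to\infty}e^{itH_a}f_1(H_a)\Psi(t)$$

exists in every weighted norm, with a negligible remainder. For $r\le\delta$, Lemma 2 and the claim now give

$$\psi=f_1(H)\psi\simeq f_1(H_a)\psi\simeq f_1(H_a)\Psi\simeq e^{-itH_a}g_a.$$

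Each step holds pointwise, with error $\lesssim(h+h_a)t^{-m}$. Since $h_a\lesssim h$ in this region, (13) follows.

For $\lambda\ge1$ all the bounds are uniform. By Lemma 2(c), $\Psi(t)$ converges in $L^2$ at fixed $t$ as $\lambda\to\infty$. Hence $g_a$ converges in $L^2$, and by the uniform bounds in every weighted norm. The $L^2$ estimates pass to the limit, and the last step uses only Lemma 2, which includes $\lambda=\infty$. ∎

We can now assemble the energy scales. For $G\in C_c^\infty$, put $G_t(s)=G(s)e^{-its}$ and define the normalized propagator

$$K^G_\lambda(x,t;y)=M_N(4\pi it)^{d/2}(2it)^\alpha e^{-i|x|^2/4t}\,k_\lambda^{G_t}(x,y).$$

It is scale invariant:

$$K_\lambda^{G(\ell^2\cdot)}(x,t;y)=K^G_{\lambda\ell}(x/\ell,\,t/\ell^2;\,y/\ell).\tag{14}$$

At $\lambda=\infty$, the Bose–Fermi map [19] expresses the propagator through a determinant. The Harish-Chandra–Itzykson–Zuber formula [20] states that

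$$\det[e^{-i\xi_jz_k}]=\frac{(-i)^\alpha\prod_{j<k}\xi_{jk}z_{jk}}{M_{N-1}}\,\mathcal I(\xi,z),\qquad\mathcal I(\xi,z)=\int_{U(N)}e^{-i\operatorname{tr}(\xi SzS^*)}dS,$$

where $\xi$ and $z$ are read as diagonal matrices and $dS$ is the normalized Haar measure. It follows that

$$K_\infty^G(x,t;y)=\int_X\mathcal I(x/2t,z)\,e^{i|z|^2/4t}\,k^G_\infty(z,y)\,D(z)^2dz.\tag{15}$$

We have $|\mathcal I|\le1$ and $\mathcal I(0,z)=1$. Also, $D\,\mathcal I(\xi,\cdot)$ is a generalized eigenfunction of $H_\infty$ with eigenvalue $|\xi|^2$. Hence (15) tends to $G(|\xi|^2)\,\mathcal I(\xi,y)$ when $t\to\infty$ and $x/2t\to\xi$.

Let $q=1+\eta/2$ and $\ell_j=q^{j/2}$. Choose a real $\Lambda\in C_c^\infty$ equal to 1 on $[0,1]$ and to 0 on $[q,\infty)$. For $s\ge0$ put $f(s)=\Lambda(s)-\Lambda(qs)$, which is an allowed window. Choose $j_0<0$ so that $\Lambda_0(s)=\Lambda(\ell_{j_0}^2s)$ equals 1 on $[0,2]$.

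**Lemma 6.** *For $G=f$ and for $G=\Lambda_0$, the following hold.*

*(a) For $t\ge1$ and every $m$, there is $\sigma$ with $|K_\lambda^G(x,t;y)|\lesssim\langle y\rangle^\sigma\langle x/t\rangle^{-m}$.*

*(b) For fixed $\lambda$ and $y$, $K_\lambda^G$ has a limit as $t\to\infty$ and $x/2t\to\xi\in X$. At $\xi=0$ the limit is $G(0)$.*

*(c) As $\lambda\to\infty$, $K^G_\lambda-K^G_\infty\to0$ uniformly in $x$, in $t\ge1$, and in bounded $y$.*

*Proof.* We use induction on $N$. A single particle has $K^{\Lambda_0}=1$.

Consider first $G=f$. Take $g=h_\lambda k_\lambda^{f_1}(\cdot,y)$, so that $\psi(x,t)=h_\lambda(x)k_\lambda^{f_t}(x,y)$ and $\|\langle x\rangle^\sigma g\|\lesssim\langle y\rangle^\sigma$. Outside the shell, (12) applies.

Inside the shell we use (13). The evolution $e^{-itH_a}$ is a tensor product, and $g_a$ is unchanged by the cutoffs $\Lambda_0(H^C)$ of the smaller systems. If $e$ is the number of intercluster pairs, we obtain

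$$\begin{aligned}K^f_\lambda(x,t;y)={}&\frac{M_N}{\prod_CM_{|C|}}\,\frac{(2it)^eh_a(x)}{h_\lambda(x)}\int_X e^{-ix_a\cdot z_a/2t+i|z_a|^2/4t}\\&\times\prod_CK^{\Lambda_0}_{\lambda}(x^C,t;z^C)\;h_a(z)g_a(z)\,dz+O(t^{-1}),\end{aligned}\tag{16}$$

with the error understood in the sense of $\lesssim\langle y\rangle^\sigma t^{-1}$.

The factor $(2t)^eh_a/h_\lambda$ is bounded. By (5), it is asymptotic to $\prod_{\text{intercluster}}|x_{ij}/2t|^{-1}$ as $\lambda t\to\infty$. The induction hypothesis (a) therefore gives

$$|K_\lambda^f(x,t;y)|\lesssim\langle y\rangle^\sigma\Big[1\big(\tfrac12\le|x|/2t\le2\big)+(t+|x|)^{-m}\Big].\tag{17}$$

This proves (a). Statement (b) follows from (12), (16) and dominated convergence.

For (c), it is enough to consider sequences along which $\lambda\to\infty$, $y$ converges, and $t$ either stays bounded or tends to infinity. For bounded $t$, use Lemma 2(c). For $t\to\infty$, compare (16) with its version at $\lambda=\infty$. The vectors $g$ converge by Lemma 2(c), so the $g_a$ converge by Lemma 5. The cluster factors converge by the induction hypothesis (c). Outside the shell, both kernels tend to zero.

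Now let $G=\Lambda_0$, and let $j_1$ be the largest $j$ with $\tau_j:=t/\ell_j^2\ge1$. The identity

$$\Lambda_0(s)=\sum_{j_0\le j<j_1}f(\ell_j^2s)+\Lambda(\ell_{j_1}^2s)$$

and (14) give $K_\lambda^{\Lambda_0}=\sum_{j=j_0}^{j_1}T_j(\lambda)$. Here

$$T_j(\lambda)=K^f_{\lambda\ell_j}(x/\ell_j,\tau_j;y/\ell_j),$$

with $\Lambda$ replacing $f$ in the last term. We bound that term by Lemma 2(c), since $\tau_{j_1}<q$, and the others by (17). The result, valid also for $\lambda=\infty$, is

$$|T_j|\lesssim\langle y\rangle^\sigma\Big[1\big(\tfrac12\le\ell_j|x|/2t\le2\big)+\tau_j^{-m/2}\big(1+|x|/\sqrt t\big)^{-m}\Big].\tag{18}$$

The indicator is nonzero for a bounded number of $j$, and for none when $|x|/t$ is large. The remaining terms form a geometric series. This proves (a).

If $\xi\ne0$, only a fixed finite set of $j$ survives in the limit. Each of these terms converges, which proves (b) for $\xi\neq0$.

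For bounded $y$, statement (c) for $f$ and Lemma 2(c) give

$$|T_j(\lambda)-T_j(\infty)|\le\epsilon(\lambda\ell_j),$$

where $\epsilon$ decreases to zero at infinity. Together with (18), this yields, for any $j_*\ge j_0$,

$$\sum_{j\ge j_*}|T_j(\lambda)-T_j(\infty)|\le C\epsilon(\lambda\ell_{j_*})+\sum_{i\ge0}\min\{\epsilon(\lambda\ell_{j_*}),Cq^{-i}\}.\tag{19}$$

The right side tends to zero as $\lambda\ell_{j_*}\to\infty$. Taking $j_*=j_0$ proves (c).

Finally, fix $\lambda$ and let $t\to\infty$ with $x/2t\to0$. Every term with $j<j_*$ tends to zero by (18). The rest of the difference is arbitrarily small for large $j_*$, by (19). Hence $K_\lambda^{\Lambda_0}-K_\infty^{\Lambda_0}\to0$, and by (15) the limit is 1. ∎

*Proof of the theorem.* We restore the center-of-mass coordinate $x_0=N^{-1/2}\sum_ix_i$ and write points as $(x_0,x)$ with $x\in X$. The symbol $H$ still denotes the relative Hamiltonian.

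The derivative $\partial_{x_0}$ commutes with the full Hamiltonian and is bounded relative to it on weighted spaces, as in Lemma 3. Hence all the vectors $\partial_{x_0}^kH^m\psi_0$ decay rapidly in $L^2$.

Decompose $1=\Lambda_0(H)+\sum_{j<j_0}f(\ell_j^2H)$, and put $\psi_j=f_1(\ell_j^2H)\psi_0$. We may extract a factor $(\ell_j^2H)^m$ from the cutoff. By Lemma 2(a), every weighted norm of $\partial_{x_0}^k\psi_j$ is then $O(\ell_j^{2m})$ as $j\to-\infty$. We have

$$\begin{aligned}U=\int dy_0\,dy\;&e^{-ix_0y_0/2t+iy_0^2/4t}\,h(y)\Big[K_1^{\Lambda_0}(x,t;y)\,\psi_0\\&+\sum_{j<j_0}K^f_{\ell_j}(x/\ell_j,t/\ell_j^2;y/\ell_j)\,\psi_j\Big].\end{aligned}$$

The bounds of Lemma 6 lose only powers of $1/\ell_j$, so the series converges uniformly. Lemma 6(a) gives rapid decay in $x/t$, and integration by parts in $y_0$ gives rapid decay in $x_0/t$. This is the first part of (3).

By Lemma 6(b) and dominated convergence, $U$ has a limit $F(\xi)$ whenever $t\to\infty$ and $(x_0,x)/2t\to\xi$. Convergence along all such sequences implies that $F$ is continuous and that the convergence is locally uniform. The decay bound makes it uniform.

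On the diagonal, $K_1^{\Lambda_0}\to1$ and each of the other kernels tends to zero. This gives (4). ∎

We turn to the observables, with $H$ again the full Hamiltonian on $\mathbb R^N$ and $\|\psi_0\|=1$. The $k$-body density matrix is

$$\rho_k(z,z';t)=\frac{N!}{(N-k)!}\int_{\mathbb R^{N-k}}\psi(z,y,t)\,\overline{\psi(z',y,t)}\,dy.$$

**Corollary.** *Let $1\le k\le N$, and define*

$$\Gamma_k(\xi)=\frac{N!}{(N-k)!\,M_N^2(2\pi)^N}\int_{\mathbb R^{N-k}}|F(\xi,y)|^2D(y)^2\prod_{i,j}(\xi_i-y_j)^2\,dy.$$

*This is a continuous function on $\mathbb R^k$. For $\mathbf u=(u,\dots,u)$, as $t\to\infty$,*

$$(2t)^{k^2}\rho_k(2t\mathbf u+z,\,2t\mathbf u+z';t)\to\Gamma_k(\mathbf u)\,e^{iu\sum_i(z_i-z_i')}\,h_k(z)h_k(z'),\tag{20}$$

$$(2t)^k\rho_k(2t\xi,2t\xi;t)\to D(\xi)^2\,\Gamma_k(\xi).\tag{21}$$

*If the integral in (4) is nonzero, then $\Gamma_k(\mathbf u)>0$ for every $k$.*

*Proof.* Insert (2) and rescale the integration variables by $2t$. For (20), apply (5) to the partition formed by the first $k$ particles and $N-k$ single particles. For almost every $y$,

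$$h(2t\mathbf u+z,2ty)\sim h_k(z)\,(2t)^{\alpha-k(k-1)/2}\,D(y)\prod_j|y_j-u|^k.$$

The powers of $2t$ add up to $-N-k(k-1)+(N-k)=-k^2$. For (21), use $(2t)^{-\alpha}h(2t\,\cdot)\to D$. In both cases, (3) and the upper bound on $h$ justify dominated convergence. Continuity and positivity of $\Gamma_k$ follow from the continuity and decay of $F$. ∎

Consider first the Mott-like and condensate states of [4], which are symmetrized products of Gaussians. They are admissible for every potential of type (i). For type (ii), they become admissible after applying $e^{-sH}$ with any $s>0$. These states are positive, so $F(0)>0$ and all the exponents in (20) are attained.

The probability of finding $k$ particles near the origin thus decays as $t^{-k^2}$, compared with $t^{-k}$ for free bosons. The local $k$-body density matrix becomes pure, with wave function $h_k$, whatever the total number of particles. Equations (2)–(4) also give the return amplitude,

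$$\langle\psi_0,\psi(t)\rangle\sim\frac{\big|\int h\psi_0\big|^2}{M_N(4\pi it)^{N/2}(2it)^\alpha}.$$

The return probability therefore has the exponent $N^2$ of the impenetrable gas [5].

Next consider the normalized noise correlation, $C_2=\rho_2/(\rho_1\rho_1)-1$, with all density matrices taken on the diagonal. At the points $2t\xi$ and $2t\xi'$, wherever the limiting density is nonzero, (21) gives

$$C_2\to-1+(\xi-\xi')^2\,\frac{\Gamma_2(\xi,\xi')}{\Gamma_1(\xi)\Gamma_1(\xi')}.$$

The Hanbury Brown–Twiss dip found in [4] is therefore complete for all these potentials, and it is exactly quadratic wherever $\Gamma_2(u,u)>0$. The same number $\Gamma_2(u,u)$ fixes both the curvature of the dip and the amplitude of the microscopic $t^{-4}$ law in (20). More generally, the limits (21) are the momentum correlations of one free-fermion state, with wave function proportional to $F(\xi)\prod_{i<j}(\xi_i-\xi_j)$.

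We conclude that the dynamical renormalization picture proposed in [4] is correct for repulsive interactions. Modes of wavelength $\ell$ evolve under $H_\ell$, and Lemma 6(c) shows that their normalized propagator approaches that of the impenetrable gas uniformly for all times $t\ge\ell^2$. The potential survives only in the profiles $h_k$ and in the amplitude $F$. It has no effect on the exponents or on the Vandermonde zeros.

In summary, we have obtained a uniform long-time formula for an expanding Bose gas with finite-range repulsion, and from it the leading behavior of all its local correlations. The result is for fixed $N$, and we have given no rate for the convergence in (3). Attractive potentials, whose bound clusters open further channels, are not covered.
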